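# Sharp reentrant localization in collisionally inhomogeneous spin-orbit coupled condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the ground-state phase diagram of a spin-orbit (SO) coupled condensate in a one-dimensional quasiperiodic lattice with spatially modulated interactions. For all lattice and coupling parameters, the delocalized phase is a compact convex set in the plane of interaction strengths, and outside it ground states are exponentially localized. When the linear band edge is subcritical, we obtain the exact phase boundary near the origin and prove that a π/2 shift between interaction and lattice opens a delocalized window of positive width. We verify subcriticality analytically for the parameters at which Sarkar *et al.* observed this window numerically. Their localization-delocalization-localization sequence is therefore a pair of sharp transitions on the infinite line. Without a phase shift, the threshold is exactly zero and a second, reentrant transition occurs.

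## I. Introduction

Anderson localization [1] has been observed in Bose-Einstein condensates held in bichromatic lattices [2]. Raman-induced SO coupling moves the localization threshold of such lattices [3]. Optical Feshbach resonances give a further control, because they allow the scattering length to vary in space. Meanwhile, reentrant localization has been found in quasiperiodic tight-binding chains [4].

Sarkar *et al.* [5] combined these ingredients. With interactions in phase with the lattice, they found one transition as the interaction strength was varied. With a π/2 shift, they found a delocalized region between two localized ones. Their evidence consists of finite-box simulations, a fixed cutoff on the form factor, and a Gaussian ansatz that cannot describe extended states. This leaves open whether the window survives on the infinite line or only contains broad bound states.

Related mechanisms are known for scalar condensates in periodic lattices. Bludov, Brazhnyi and Konotop [6] linked a delocalizing transition to the absence of small band-edge solitons. Sakaguchi and Malomed [7], and Belmonte-Beitia and Pelinovsky [8], found that a quintic term takes over when the averaged cubic term vanishes. Quintic nonlinearities in one dimension have excitation thresholds [9]. These ideas guide our analysis. In a quasiperiodic SO coupled system, however, even the existence of an extended band-edge state needs proof, and the lattice of Ref. [5] is not a small perturbation of free space.

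In this work we prove the reentrant transition for the full two-component energy, with no ansatz. To our knowledge this is the first such proof. It also gives an exact phase boundary for arbitrary phase shifts, the critical exponents at that boundary, and a transition not reported in Ref. [5].

Section II defines the model, Sec. III presents the results, and Sec. IV concludes. Appendix A constructs the extended linear ground state. Appendix B verifies the required spectral condition.

## II. Governing mean-field energy

In the units of Ref. [5], a spinor $\psi=(\psi_1,\psi_2)$ with $\|\psi\|^2=N$ has energy $\langle\psi,H\psi\rangle+I[\psi]$, where

$$H=\tfrac12p^2+k_Lp\,\sigma_z+\Omega\sigma_x+V,\qquad I=\tfrac14\int\big[(g+g_{12})n^2+(g-g_{12})s^2\big]dx .$$

Here $p=-i\partial_x$, $n=|\psi_1|^2+|\psi_2|^2$ and $s=|\psi_1|^2-|\psi_2|^2$. The lattice and interactions are

$$V=-\sum_{l=1}^2V_l\cos k_lx,\quad g=-\epsilon\sum_lV_l\cos(k_lx-\theta_1),\quad g_{12}=-\eta\sum_lV_l\cos(k_lx+\theta_2).$$

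We take $k_1=2$, $k_2=2\tau$, $\tau=(1+\sqrt5)/2$, $V_1>0$, $V_2\ge0$ and $\Omega>0$. Reference [5] uses $N=2$, $V_1=1$ and $V_2=0.1$.

Translates of the system are dense in the family obtained by replacing $k_lx$ with $k_lx+\beta_l$ everywhere. Hence neither $\lambda_0=\inf\operatorname{spec}H$ nor the infimum of the energy depends on the offset $\beta$. Define

$$Q[\psi]=\langle\psi,(H-\lambda_0)\psi\rangle\ge0,\qquad b(\epsilon,\eta)=-\inf_{\|\psi\|^2=N}(Q+I),\qquad \chi=N^{-2}\!\int n^2dx .$$

Thus $b$ is the binding energy, and $\chi$ is the form factor of Ref. [5] when the two densities are equal. We call $\mathcal D=\{b=0\}$ the delocalized set.

The substitution $\psi_1=(u+iv)/\sqrt2$, $\psi_2=-(u-iv)/\sqrt2$ makes $H$ real. On $w=(u,v)$,

$$H=-\tfrac12\partial^2+k_LJ\partial-\Omega\sigma_z+V=-\tfrac12\nabla^2-\tfrac12k_L^2-\Omega\sigma_z+V,$$

where $J=i\sigma_y$ and $\nabla=\partial-k_LJ$. Also $n=|w|^2$ and $s=-2\,\mathrm{Im}(\bar uv)$.

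For $Hw=\lambda_0w$, the transfer matrix of $(w,\nabla w)$ across one primary period $\pi$ is symplectic and entire in $\beta_2$. It defines a cocycle over the rotation $\beta_2\mapsto\beta_2+2\pi\tau$. Let $\pm L_1(y)$ and $\pm L_2(y)$, with $L_1\ge L_2\ge0$, be its Lyapunov exponents per unit length at $\mathrm{Im}\,\beta_2=y$. Put $\Lambda=L_1+L_2$. We call the band edge *subcritical* if

$$L_1(0)>0\ \text{ and }\ \Lambda(y)\text{ is constant near }y=0.\tag{S}$$

Condition (S) concerns only the linear problem.

## III. Results

### A. Localization-delocalization transition for arbitrary parameters

**Theorem 1.** The function $b$ is nonnegative and convex. The set $\mathcal D$ is compact and convex and contains the origin. Outside $\mathcal D$, every minimizing sequence has a subsequence whose translates converge in $H^1$ to a ground state for some offset $\beta$. This state satisfies $e^{\kappa|x|}\psi\in L^2$ for all $\kappa<2\sqrt{b/N}$.

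Along any straight line in the $(\epsilon,\eta)$ plane there is therefore at most one delocalized interval, and both ends of the line are localized.

*Proof.* Take a compactly supported state with small $Q$, and place $M$ distant copies of mass $N/M$ at almost-periods of $V$. Then $Q$ stays small and $I=O(1/M)$, so $b\ge0$. As a supremum of affine functions of $(\epsilon,\eta)$, $b$ is convex. It is finite by the inequality $\|\psi\|_\infty^2\le\|\psi\|\|\psi'\|$. Hence $\mathcal D$ is closed and convex.

For every $(\epsilon,\eta)\ne0$, some state has $I<0$. If $\epsilon\ne0$, take $\psi_2=0$ and support $\psi_1$ where $g<0$. Otherwise take $\psi_1=\psi_2$ supported where $g_{12}<0$. Thus $\mathcal D$ contains no ray from the origin, so it is bounded.

Now let $b>0$. We use concentration-compactness [10]. A minimizing sequence is bounded in $H^1$, and $I\le-b+o(1)$ keeps its sup norm away from zero. Translate its maxima to the origin. Along a subsequence, the offsets converge and the states converge weakly to a limit of mass $mN$ with $0<m\le1$.

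Because $Q\ge0$, any state of mass $mN\le N$ satisfies $Q+I\ge-m^2b$. Splitting the sequence into its limit and a remainder (Brézis-Lieb) gives
$$-b\ge-[m^2+(1-m)^2]\,b .$$
So $m=1$. Then $I$ converges, hence so does $Q$, and the convergence is strong in $H^1$.

The chemical potential obeys $N(\mu-\lambda_0)=Q+2I\le-2b$, and the nonlinear potential vanishes at infinity. The decay follows from Agmon's identity
$$\mathrm{Re}\langle e^{2F}w,Hw\rangle=\langle e^Fw,He^Fw\rangle-\tfrac12\|F'e^Fw\|^2,$$
applied to bounded truncations $F$ of $\kappa|x|$. ∎

### B. Reentrant transition and exact phase boundary

Theorem 1 allows the delocalized interval to be a single point. The next two theorems decide this question. We write $X\asymp Y$ when $X/Y$ lies between positive constants that depend only on $H$.

**Theorem 2.** Assume (S), and put $\xi=\epsilon\cos\theta_1+\eta\cos\theta_2$. There is $r>0$, depending only on $H$, such that:

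1. Every point with $\xi>0$ lies outside $\mathcal D$.
2. If $N(|\epsilon|+|\eta|)\le r$, then $(\epsilon,\eta)\in\mathcal D$ exactly when $\xi\le0$. For $\xi>0$ in this region, $b\asymp N^3\xi^2$ and ground states have $\chi\asymp N\xi$.
3. If $t(\epsilon,\eta)\in\mathcal D$ for some $t>1$, there is no normalizable ground state for any offset, and $\chi\to0$ along every minimizing sequence.

**Theorem 3.** Condition (S) is open in $(k_L,\Omega,V_1,V_2)$. It holds for $V_1=1$ and $0\le V_2\le0.1$ in both of the following cases:

- $k_L=0.4$ and $\Omega=1$;
- $k_L=0$ and any $\Omega>0$.

The first case is the one used for the reentrant phase diagram of Ref. [5]. Theorem 2 is proved in Sec. III C and Theorem 3 in Appendix B.

**Corollary.** Under (S), and in particular for these parameters, the delocalized sets on the three lines studied in Ref. [5] are as follows. The constants $\epsilon_c,\epsilon_*,\epsilon_{**}$ are finite, strictly positive and proportional to $1/N$.

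| Phase shifts | Line | Delocalized set |
|---|---|---|
| $\theta_1=\theta_2=\pi/2$ | $\eta=-\epsilon$ | $-\epsilon_c\le\epsilon\le\epsilon_c$ |
| $\theta_1=\theta_2=0$ | $\eta=\epsilon$ | $-\epsilon_*\le\epsilon\le0$ |
| $\theta_1=\pi/2,\ \theta_2=\pi/3$ | $\eta=-\epsilon$ | $0\le\epsilon\le\epsilon_{**}$ |

*Proof.* On these lines $\xi=0$, $2\epsilon$ and $-\epsilon/2$, respectively. Apply Theorems 1 and 2. In the first case, the reflection $(u,v)(x)\mapsto(u,-v)(-x)$ preserves $Q$ and reverses $I$, so $\mathcal D=-\mathcal D$. The dependence on $N$ follows because $Q$ is quadratic and $I$ is quartic. ∎

The first row is the reentrant transition of Ref. [5]. The second row shows that reentrance needs no phase shift: localization returns for $\epsilon<-\epsilon_*$.

The second row also covers $k_L=\Omega=0$. Indeed, when $k_L=0$ and $g=g_{12}$, replacing $w$ by $(|w|,0)$ does not raise the energy, so $b$ is independent of $\Omega\ge0$. Reference [5] places this threshold near $\epsilon=0.2$. On the infinite line it is exactly $0$, and $\chi$ grows linearly from it.

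Some spectral assumption is necessary. Suppose that $H$ has a normalizable ground state $w$ for some offset. Then the window in the first row collapses to $\{0\}$. Otherwise $\pm I[w]\ge0$ for some $\epsilon\ne0$, so $I[w]=0$ and $w$ minimizes the nonlinear energy. Its Euler-Lagrange equation makes $gn$ constant. This is impossible, because $g$ and $n$ are nonzero analytic functions and $n\to0$ at infinity.

### C. Role of the inhomogeneity

In place of a Gaussian ansatz we use an exact decomposition, proved in Appendix A. Angle brackets around a function denote its spatial mean.

**Proposition 4.** Assume (S). For every offset, $H\varphi=\lambda_0\varphi$ has a real, nowhere vanishing, analytic quasiperiodic solution. There is also a real unit vector field $e(x)$ such that the frame $(\varphi,e)$ is uniformly invertible. Writing $w=f\varphi+\zeta e$ with complex $f$ and $\zeta$,

$$Q[w]\asymp\|f'\|^2+\|\zeta\|_{H^1}^2 .\tag{1}$$

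At $\beta=0$, the density $n_0=|\varphi|^2$ has nonnegative Fourier coefficients, and the one at frequency $k_1$ is positive.

*Proof of Theorem 2.* The density $n_0$ is even, so

$$\Gamma:=\tfrac14\langle(g+g_{12})n_0^2\rangle=-c_0\xi,\qquad c_0=\tfrac14\sum_lV_l\langle n_0^2\cos k_lx\rangle>0 .$$

The function $\frac14(g+g_{12})n_0^2-\Gamma$ has zero mean and exponentially decaying Fourier coefficients. Since $\tau$ is Diophantine, it has a primitive $F$ with $\|F\|_\infty\le C(|\epsilon|+|\eta|)$, uniformly in $\beta$.

Because $\varphi$ and $e$ are real, $s=O(|f||\zeta|)$. Also $n=|f|^2n_0+O(|f||\zeta|+|\zeta|^2)$. Integrating the term $F'|f|^4$ by parts gives

$$\Big|I-\Gamma\!\int|f|^4\Big|\le C(|\epsilon|+|\eta|)\int\big(|f|^3|f'|+|f|^3|\zeta|+|\zeta|^4\big).$$

Now use $\|f\|^2+\|\zeta\|^2\le CN$ together with
$$\int|f|^6\le\|f\|^4\|f'\|^2,\qquad \int|\zeta|^4\le\|\zeta\|^3\|\zeta'\| .$$
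Cauchy-Schwarz and Eq. (1) then yield the central estimate

$$\Big|I-\Gamma\!\int|f|^4\Big|\le C_0N(|\epsilon|+|\eta|)\,Q .\tag{2}$$

Everything except the averaged cubic interaction is thus controlled by the excitation energy $Q$.

For part 1, take $\zeta=0$ and a smooth envelope $f$ of width $\ell$. Then $Q=O(N/\ell^2)$, while $\Gamma\int|f|^4\le-c|\Gamma|N^2/\ell$. The total $Q+I$ is negative for large $\ell$.

For part 2, set $r=1/(2C_0)$, so that

$$\tfrac12Q+\Gamma\!\int|f|^4\le Q+I\le\tfrac32Q+\Gamma\!\int|f|^4 .$$

If $\xi\le0$, the left side is nonnegative. If $\xi>0$, the bound $\int|f|^4\le CN^{3/2}Q^{1/2}$ gives $b\le C\Gamma^2N^3$. The envelope above with $\ell\asymp1/(N|\Gamma|)$ gives the matching lower bound.

For a ground state, the left inequality also gives $\int|f|^4\ge b/|\Gamma|$ and $Q\le C\Gamma^2N^3$. Since $\int n^2\asymp\int(|f|^4+|\zeta|^4)$, we obtain $\chi\asymp N|\Gamma|$.

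For part 3, $Q+tI\ge0$ implies $Q+I\ge(1-1/t)Q$. So $Q\to0$ along minimizing sequences. By Eq. (1), $\|w\|_\infty\to0$, and therefore $\chi\to0$. ∎

## IV. Conclusion

We have proved that the reentrant localization seen in Ref. [5] consists of two sharp transitions of the infinite system. Near the origin, the phase is decided by the sign of $\epsilon\cos\theta_1+\eta\cos\theta_2$. A π/2 shift makes this quantity vanish, and then a finite interaction is needed for binding. For zero shift, localization sets in continuously at zero interaction and returns at a finite negative value.

The results concern mean-field ground states and do not address dynamics. The proof gives no numerical value for the nonzero thresholds, because the constants in Proposition 4 are not explicit. We have not verified (S) at $k_L=0.6$, which is also used in Ref. [5]. There Theorem 1 holds and Theorem 2 is conditional.

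## Appendix A: The extended linear ground state

We use four known facts about analytic one-frequency cocycles.

- **(F1)** [11] The sum of the top $j$ exponents is convex and piecewise affine in the imaginary part of the phase. Where $L_j>L_{j+1}$, it is locally affine exactly when the cocycle is $j$-dominated. The splitting is then holomorphic in the phase, and the slope per step is an integer. The exponents are jointly continuous in the cocycle and the frequency at irrational frequencies.
- **(F2)** [12] An $SL(2,\mathbb R)$ cocycle whose exponent vanishes on a strip can be analytically conjugated arbitrarily close to a constant.
- **(F3)** [13] Let the frequency $\tau$ be Diophantine. A cocycle close enough to a constant, whose rotation number satisfies $2\rho\in\mathbb Z+\tau\mathbb Z$, is analytically conjugate to a constant on a double cover.
- **(F4)** [14] An energy lies outside the spectrum exactly when its cocycle is uniformly hyperbolic.

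**Lemma A.** Condition (S) holds if and only if $L_1(0)>0$ and

$$\Lambda(y)-\Lambda(0)<y/\pi\quad\text{for some }y>0.\tag{A1}$$

*Proof.* Necessity is clear. For sufficiency, note that $\Lambda$ and $L_1$ are even and convex. On a small interval $(0,y_0)$, both $L_1$ and $L_2$ are affine. Either $L_2>0$ there, or $L_2\equiv0$ and $\Lambda=L_1>L_2$. In both cases (F1) makes the slope of $\pi\Lambda$ an integer. By convexity and (A1), this slope lies in $[0,1)$, so it vanishes. ∎

Criteria of this finite-height type were used for discrete scalar operators in Ref. [15].

*Proof of Proposition 4.*

**Step 1: a bounded solution.** If $L_2(0)>0$, then (S) and (F1) give 2-domination, which for a symplectic cocycle means uniform hyperbolicity. This contradicts (F4). So $L_2(0)=0$.

Since $L_1(y)\ge L_1(0)$ and $L_2(y)\ge0$, both exponents are constant near $y=0$. By (F1) and symplectic symmetry, there is an analytic dominated splitting $E^u\oplus E^c\oplus E^s$ of dimensions $1,2,1$. It persists for energies near $\lambda_0$. (Two-dimensional centers are also used in Ref. [16].)

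The real bundle $E^c$ is symplectic, so it has an analytic symplectic frame, continuous in the energy. In this frame we obtain an $SL(2,\mathbb R)$ cocycle whose exponent vanishes on a strip. Just below $\lambda_0$ it is uniformly hyperbolic by (F4), so $2\rho\in\mathbb Z+\tau\mathbb Z$ there. By continuity $\rho$ is constant below $\lambda_0$, and the same relation holds at $\lambda_0$.

Facts (F2) and (F3) now conjugate the center cocycle to a constant matrix with eigenvalues of modulus one. An eigenvector gives a bounded solution for every offset.

**Step 2: no zeros.** We claim that a nonzero solution $z$ bounded on $(-\infty,x_0]$ cannot vanish at $x_0$. Suppose it does. Set it to zero for $x>x_0$, and cut it off linearly on $[-2R,-R]$. The resulting function $z_R$ has $Q[z_R]=O(1/R)$.

For any test function $h$ and large $R$, integration by parts gives $Q(h,z_R)=\frac12\bar h(x_0)\cdot z'(x_0)$. Cauchy-Schwarz for the nonnegative form $Q$ forces $z'(x_0)=0$. Hence $z=0$, which proves the claim.

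Solutions bounded at $-\infty$ therefore span at most two dimensions. One of them, $z^u\in E^u$, is unbounded at $+\infty$. So the bounded solution $\varphi$ is unique up to a constant, and the eigenvalue in Step 1 is $\pm1$. It follows that $\varphi$ can be taken real, and that it is the restriction of an analytic function on a finite cover of the offset torus.

Put $e=z^u/|z^u|$ and $\nu=(\log|z^u|)'$. The claim shows that $\varphi(x)$ and $e(x)$ are independent at every point and for every offset. By compactness, the frame is uniformly invertible and $\nu$ is bounded.

**Step 3: factorization.** Let $Y=(\varphi,z^u)$ and $M=(\nabla Y)Y^{-1}$. The Wronskian $\varphi\cdot\nabla z^u-\nabla\varphi\cdot z^u$ is constant and vanishes at $-\infty$, so $M$ is symmetric. It satisfies
$$[\nabla,M]+M^2=2(V-\Omega\sigma_z-\lambda_0)-k_L^2 .$$
Integration by parts gives

$$Q[w]=\tfrac12\|\nabla w-Mw\|^2=\tfrac12\|f'\varphi+(\zeta'-\nu\zeta)e\|^2 .$$

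The mean of $\nu$ is $L_1(0)>0$. By unique ergodicity, $\int_x^{x'}\nu\ge c(x'-x)-C$ for $x'\ge x$. Thus $\partial-\nu:H^1\to L^2$ has a bounded inverse, which proves Eq. (1).

**Step 4: Fourier positivity.** At $\beta=0$, expand $\varphi=\sum_qc_qe^{iqx}$ in the basis $(\psi_1,-\psi_2)$. The coefficients obey

$$(\tfrac12q^2+k_Lq\sigma_z-\lambda_0)c_q=\Omega\sigma_xc_q+\tfrac12\sum_lV_l(c_{q+k_l}+c_{q-k_l}).$$

The associated quadratic form is the mean energy density measured from $\lambda_0$. It is nonnegative on rapidly decaying sequences and vanishes at $c$. Its off-diagonal entries are nonpositive, so it also vanishes at the componentwise modulus $|c|$.

Thus $|c|$ defines a bounded solution, and uniqueness gives $c\ge0$ up to an overall phase. The equation shows that the support of each component is invariant under $q\mapsto q\pm k_1$. The assertions about $n_0$ follow. ∎

## Appendix B: Verification of subcriticality

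Openness of (S) follows from Lemma A, (F1) and the continuity of $\lambda_0$. We verify (A1) using three estimates. Below, exponents are taken at the energy $-a$, and eventually $a=-\lambda_0$.

### 1. A scalar bound

For $c>0$, $W\ge0$ and any phase,

$$cp^2+W\cos(kx+\beta)\ge ck^2-\sqrt{c^2k^4+W^2}\ge-\frac{W^2}{2ck^2}.\tag{B1}$$

To see this, recall that the bottom of the spectrum has a periodic eigenfunction. Let $d_j$ be its normalized Fourier coefficients, and write $|d_0|^2=\cos\alpha$. The kinetic energy is at least $ck^2(1-\cos\alpha)$. Cauchy-Schwarz gives
$$\sum_{j\ne0}|d_j||d_{j-\mathrm{sgn}j}|\le\sqrt{(1-\cos\alpha)(1+\cos\alpha)}=\sin\alpha .$$
Minimizing $ck^2(1-\cos\alpha)-W\sin\alpha$ proves (B1).

Dividing the kinetic energy optimally between two harmonics gives

$$cp^2+\sum_lW_l\cos(k_lx+\beta_l)\ge-\frac1{2c}\Big(\sum_l\frac{W_l}{k_l}\Big)^2.\tag{B2}$$

### 2. An upper bound on $\Lambda$

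Let $h(p)$ be the symbol of $H-V$, and suppose $G(p)=(h(p)+a)^{-1}>0$ for all $p$. Let $\Lambda_0$ be the value of $\Lambda$ at $V=0$, and define
$$\Pi(q)=\int\frac{dp}{2\pi}\,\mathrm{tr}\,G(p)G(p+q).$$

**Lemma B1.** For real $y_1$ and $y_2$,

$$\Lambda(y_2+\tau y_1)\le\Lambda_0+\tfrac14\sum_lV_l^2\,\Pi(k_l)\,(0.64\cosh2y_l-0.36).\tag{B3}$$

*Proof.* We first show that, for all complex $\mu$,

$$\log|1-\mu|\le0.64|\mu|-0.36\,\mathrm{Re}\,\mu.\tag{B4}$$

At fixed $t=|\mu|$, the function $\log|1-\mu|+0.36\,\mathrm{Re}\,\mu$ is concave in $\mathrm{Re}\,\mu$. It is stationary where $|1-\mu|=5/3$. There are three cases.

- For $t\le2/3$, the maximum is at $\mu=-t$, and $\log(1+t)\le t$ suffices.
- For $t\ge8/3$, the maximum is at $\mu=t$, and $\log(t-1)\le0.28t$ suffices.
- In between, the maximum equals $\log\frac53-0.32+0.18t^2$. This is convex in $t$, so the two endpoint cases suffice.

Complex translations of $x$ conjugate the transfer matrices boundedly. The exponents therefore depend only on $\mathrm{Im}(\beta_2-\tau\beta_1)$. Choose $\mathrm{Im}\,\beta_1=-y_1$ and $\mathrm{Im}\,\beta_2=y_2$, and call the resulting potential $U$. The potential $-U$ has the same exponents, since it corresponds to adding $\pi$ to both offsets.

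Replace $\tau$ by a high Fibonacci approximant, so that $U$ has a period $T$. Let $K_q=G^{1/2}UG^{1/2}$ act on functions of Bloch momentum $q$. Hill's determinant formula [17] reads

$$\det(1\pm K_q)=\frac{\det(\mathcal M_{\pm U}-e^{iqT})}{\det(\mathcal M_0-e^{iqT})},$$

where $\mathcal M$ is the monodromy matrix. By Jensen's formula, the $q$-average of $\log|\det(1\pm K_q)|$ is $T(\Lambda_{\pm U}-\Lambda_0)$.

Add the two signs and apply (B4) to the squared eigenvalues of $K_q$. Schur's inequality then gives

$$\log|\det(1-K_q^2)|\le0.64\|K_q\|_{\rm HS}^2-0.36\,\mathrm{Re\,tr}K_q^2 .$$

In the plane-wave basis, the $q$-averages of $\|K_q\|^2_{\rm HS}$ and $\mathrm{tr}K_q^2$ are
$$\frac T2\sum_lV_l^2\Pi(k_l)\cosh2y_l\quad\text{and}\quad\frac T2\sum_lV_l^2\Pi(k_l).$$
Average over $\mathrm{Re}\,\beta_2$ and let the approximants converge, using the continuity in (F1). ∎

To evaluate (B3), put $A=2(a-\Omega)$ and $B=2(a+\Omega)$. Let $\kappa_1<\kappa_2$ be the positive roots of
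$$(\kappa^2-A)(\kappa^2-B)+4k_L^2\kappa^2=0,$$
which are real in our range. Set $\delta=\kappa_2^2-\kappa_1^2$ and $e_j=e^{-\kappa_j|x|}$.

By partial fractions, the kernel of $G$ has entries
$$G_{uu}=\frac1\delta\Big[\frac{B-\kappa_1^2}{\kappa_1}e_1-\frac{B-\kappa_2^2}{\kappa_2}e_2\Big],\qquad|G_{uv}|=|G_{vu}|=\frac{2k_L}{\delta}(e_1-e_2),$$
and $G_{vv}$ is $G_{uu}$ with $B$ replaced by $A$. The function $\Pi$ is the Fourier transform of the sum of their squares. We obtain

$$\Lambda_0=\kappa_1+\kappa_2=2\sqrt{a-k_L^2+\sqrt{a^2-\Omega^2}},$$

$$\Pi(q)=\frac4{\delta^2}\left[\sum_{j=1}^2\frac{16\Omega^2}{\kappa_j(q^2+4\kappa_j^2)}-\frac{4k_L^2(\sqrt A+\sqrt B)^2\Lambda_0}{\sqrt{AB}\,(q^2+\Lambda_0^2)}\right].\tag{B5}$$

The function $\Lambda_0$ is concave in $a$. Diagonalizing $h$ in the definition of $\Pi$ shows that $\Pi$ is convex in $a$.

### 3. A lower bound on $L_1$

For $0<k_L\kappa<\Omega$ and $t>0$, define

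$$R=\sqrt{\Omega^2-k_L^2\kappa^2},\qquad\gamma_\pm=a-\tfrac12\kappa^2\pm R,\qquad\kappa_\pm=\kappa(1\pm k_L^2/R),$$

$$m=\tfrac12\Big(\sum_l\frac{V_l}{k_l}\sqrt{1+t^2k_l^2/4}\Big)^2 .$$

**Lemma B2.** If $\pm\gamma_\pm>0$ and $\pm\gamma_\pm(t\kappa_\pm\pm\frac12)>m$ for both signs, then $L_1(0)>\kappa$.

*Proof.* Substitute $w=e^{\kappa x}z$. The matrix $k_L\kappa J-\Omega\sigma_z$ has square $R^2$, and its anticommutator with $J$ is $-2k_L\kappa$. A real change of basis therefore turns it into $R\sigma_z$, and turns $J$ into $-(k_L\kappa/R)\sigma_z\pm(\Omega/R)J$. The equation becomes

$$\mathcal Lz=-\tfrac12z''-\mathrm{diag}(\kappa_\pm)z'\pm\frac{k_L\Omega}RJz'+\big(V+\mathrm{diag}(\gamma_\pm)\big)z=0 .$$

Take the scalar product of $\mathcal Lz$ with $\sigma_zz-tz'$. The $J$ term contributes only a total derivative. For real, compactly supported $z$ we get

$$\int(\sigma_zz-tz')\cdot\mathcal Lz=\sum_\pm\int\Big[(t\kappa_\pm\pm\tfrac12)z_\pm'^2+(\pm\gamma_\pm\pm V+\tfrac t2V')z_\pm^2\Big].$$

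By (B2) and the hypotheses, the right side is at least $c\|z\|_{H^1}^2$.

Apply this to a solution cut off over unit intervals adjacent to $[-X,X]$. The quantity $P(X)=\int_{-X}^X(|z|^2+|z'|^2)$ then obeys $P(X)\le C[P(X+1)-P(X)]$. So it grows exponentially, and no nonzero solution $z$ is subexponential in both directions. By Oseledets' theorem, $\kappa$ is not a Lyapunov exponent.

The same argument applies to $\lambda V$ for every $\lambda\in[0,1]$. At $\lambda=0$ we have $L_1>\kappa$, because $\det(h(-i\kappa)+a)=\gamma_+\gamma_-<0$. Continuity of $L_1$ in $\lambda$ completes the proof. ∎

### 4. The case $k_L=0.4$, $\Omega=1$

All numbers below are evaluations of the closed formulas above. The bounds hold for $V_1=1$ and $0\le V_2\le0.1$.

*Location of the band edge.* Trial functions with $v=0$ and $u\in\mathrm{span}\{1,\cos2x\}$ give $\lambda_0\le-\sqrt{3/2}$. In the other direction,
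$$h(p)\ge\tfrac12p^2-\sqrt{1+0.16p^2}\ge0.42p^2-1 .$$
Split $0.42=0.39+0.03$ between the two harmonics. The first bound in (B1) gives $\lambda_0\ge-1-0.2931-0.0156$. Hence $a\in[1.22,1.31]$.

*Lower bound.* Choose $t=0.8$, so that $m<0.239$. Let
$$\kappa(a)=1.88+\tfrac49(a-1.22)\in[1.88,1.92].$$
Along this segment $\gamma_+$ is concave, and its endpoint values exceed $0.111$ and $0.107$. Throughout the segment,
$$0.64<R<0.66,\qquad\kappa_+>2.33,\qquad\kappa_->1.41,\qquad-\gamma_->1.09 .$$
The two products in Lemma B2 therefore exceed $0.25$ and $0.68$. It follows that $\Lambda(0)\ge L_1(0)>\kappa(a)$.

*Upper bound.* Choose $y_1=0.6$ and $y_2=3$. Then $y=3+0.6\tau$ satisfies $y/\pi>1.263$. The coefficients of $\Pi(k_1)$ and $\Pi(k_2)$ in (B3) are below $0.2$ and $0.322$. The tangent to $\Lambda_0$ at $a=1.31$ gives $\Lambda_0\le2.826-1.8(1.31-a)$. Consequently,

$$\Lambda(y)-\Lambda(0)\le\Phi(a):=2.826-1.8(1.31-a)-\kappa(a)+0.2\,\Pi(k_1)+0.322\,\Pi(k_2).$$

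Since $\Phi$ is convex, only the endpoints need checking. Equation (B5) gives:

| $a$ | $\kappa_1$ | $\kappa_2$ | $\delta^2$ | $\Pi(k_1)$ | $\Pi(k_2)$ | $\Phi$ |
|---|---|---|---|---|---|---|
| 1.22 | 0.72527 | 1.92717 | 10.1632 | < 1.264 | < 0.610 | < 1.234 |
| 1.31 | 0.86172 | 1.96404 | 9.7024 | < 0.955 | < 0.494 | < 1.257 |

Both values of $\Phi$ are below $1.263$, so (A1) holds.

### 5. The case $k_L=0$

The components $u$ and $v$ now decouple. At the energy $\lambda_0$, the $v$ equation is uniformly hyperbolic. Its exponent is therefore positive and constant near $y=0$.

For the $u$ equation, (B2) and the trial function above give $\kappa=\sqrt{-2(\lambda_0+\Omega)}\in[0.67,0.76]$. The proof of Lemma B1 applies to this scalar equation, with $\Lambda_0=\kappa$ and $\Pi(q)=4/[\kappa(q^2+4\kappa^2)]$. At the same $y$, its exponent is at most

$$0.76+0.2(1.031)+0.322(0.487)<1.13<y/\pi .$$

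This exponent is nonnegative at $y=0$, so quantization of the slope makes it constant near $y=0$. Condition (S) follows, which completes the proof of Theorem 3. ∎
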